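\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[margin=20mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\wt}{wt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rodd}{r_{odd}}

\title{Odd-Ramsey numbers of large cliques and complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The odd-Ramsey number $\rodd(n,H)$ is the least number of colours in an edge-colouring of $K_n$ in which every copy of $H$ uses some colour an odd number of times. We determine it, up to polylogarithmic factors, for every clique and every complete bipartite graph other than a star that has at least $2\log n$ vertices and an even number of edges. The answer is $\min\{t,n-t+1\}$ for $K_t$, and $\min\{t,n-t\}(n/t)^{2/s}$ for $K_{s,t}$ with $s\le t$. In both cases a random colouring is essentially optimal. The lower bounds rest on two results of independent interest. The first is a Chevalley--Warning theorem with prescribed weight: for a system of $m$ quadratic equations in $n$ variables over $\F_2$, the only obstruction to a solution of weight exactly $t$ is a congruence modulo $4$, provided that $t$ and $n-t$ are at least $Cm\log^2(2m)$. The second is a hypergraph Moore bound for even covers of prescribed size.
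\end{abstract}

\section{Introduction}

By Ramsey's theorem, a large complete graph whose edges receive few colours contains a monochromatic copy of any given graph $H$. Many problems arise when one asks for a less rigid colour pattern on $H$. The best known is due to Erd\H{o}s and Gy\'arf\'as~\cite{EG}, who looked for cliques that span few colours. Here we study a parity version, which Alon~\cite{Alon} proposed as a way of constructing graph codes.

Call a copy of $H$ in an edge-coloured $K_n$ \emph{even} if each colour appears on an even number of its edges. The \emph{odd-Ramsey number} $\rodd(n,H)$ is the least number of colours in a colouring of $K_n$ with no even copy of $H$. One colour is enough when $H$ has an odd number of edges, so only graphs with an even number of edges are of interest.

Most work has concerned a fixed graph $H$. Versteegen~\cite{Ver} showed that $\rodd(n,H)=\Omega(\log n)$ for every such graph. For cliques, the bound $\rodd(n,K_t)=n^{o(1)}$ was obtained for $t=4,5,8$ in~\cite{BHZ,CH,GXZ,Yip}, and recently for every fixed $t$ by Zhang~\cite{Zhang}. For complete bipartite graphs with $s\le t$ fixed, Boyadzhiyska, Das, Lesgourgues, and Petrova~\cite{BDLP} gave the bounds
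\begin{equation}\label{eq:old}
(1+o(1))(n/t)^{1/\lceil s/2\rceil}\le \rodd(n,K_{s,t})=O\big(n^{(2s+2t-4)/(st)}\big).
\end{equation}
Das and Wu~\cite{DW} improved the lower bound for odd $s$, and as a result the exponent is known to approach $2/s$ as $t$ increases.

Much less is known when $H$ grows with $n$. Alon~\cite{Alon} used the Chevalley--Warning theorem to prove that $\lfloor n/2\rfloor$ colours are needed to exclude even cliques of all sizes simultaneously. His argument does not say how large the even clique is, so it gives no bound for a single $K_t$. The authors of~\cite{BDLP} expressed the odd-Ramsey numbers of spanning complete bipartite graphs in terms of linear codes with forbidden weights, and showed in~\cite{BDLP2} that an even Hamilton cycle has odd-Ramsey number $\Theta(\sqrt n)$. To our knowledge, even the correct power of $n$ was not known for a general growing clique, or for a complete bipartite graph that is neither fixed nor spanning.

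\subsection{Results}

We determine this power for all cliques, and for all complete bipartite graphs of unbounded order that are not stars. Throughout, $c$ and $C$ denote positive absolute constants, which may differ between statements.

\begin{theorem}\label{thm:clique}
Let $4\le t\le n$ with $\binom t2$ even, and let $M=\min\{t,n-t+1\}$. Then
\[
\frac{cM}{\log^2 n}\le \rodd(n,K_t)\le CM\,n^{4/(t-1)}\log n .
\]
\end{theorem}

For $t\ge\log n$ the two bounds differ by a factor of $O(\log^3 n)$. In particular, a single clique of order about $n/2$ requires almost as many colours as the family of all cliques. Together with Zhang's theorem for bounded $t$, Theorem~\ref{thm:clique} gives
\[
\rodd(n,K_t)=\min\{t,n-t+1\}\cdot n^{o(1)},
\]
uniformly over all $t$ with $\binom t2$ even.

Our second result is one formula for complete bipartite graphs, valid from the fixed case to the spanning one.

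\begin{theorem}\label{thm:bip}
Let $2\le s\le t$ with $st$ even and $s+t\le n$, and let $M=\min\{t,n-t\}\,(n/t)^{2/s}$. Then
\[
\frac{cM}{n^{C/t}\log^3 n}\le \rodd(n,K_{s,t})\le CM\,n^{2/t}\log n .
\]
\end{theorem}

Hence $\rodd(n,K_{s,t})=Mn^{o(1)}$ whenever $t\to\infty$, however slowly and whatever the value of $s$. For $t\ge\log n$ the bounds differ by a factor of $O(\log^4n)$. For example, up to logarithmic factors, $\rodd(n,K_{4,t})$ equals $\sqrt{nt}$ for $\log n\le t\le n/2$, and $n-t$ from then on. So the number increases with $t$ until $t$ is linear in $n$, although the lower bound in~\eqref{eq:old} decreases. We stress that Theorem~\ref{thm:bip} does not determine the exponent when $s$ and $t$ are both fixed. That question, Problem~5.2 of~\cite{BDLP}, remains open.

Both upper bounds come from a uniformly random colouring, which is polynomially far from optimal for fixed cliques and for Hamilton cycles. The difficulty lies in the lower bounds, where the even subgraph must have exactly the right number of vertices. Even cliques are the common zeros of a system of quadratic forms, and we deduce Theorem~\ref{thm:clique} from the following general statement.

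\begin{theorem}\label{thm:CW}
Let $m\ge1$ and let $f_1,\dots,f_m\in\F_2[x_1,\dots,x_n]$ have degree at most two. Suppose that they have a common zero whose weight is congruent to $t$ modulo $4$. If
\[
\min\{t,n-t\}\ge Cm\log^2(2m),
\]
then they have a common zero of weight exactly $t$.
\end{theorem}

The congruence condition cannot be dropped, because two quadratic equations can prescribe the weight modulo $4$. The range of $t$ is optimal apart from the factor $C\log^2(2m)$, because $m$ equations can fix $m$ coordinates. Theorem~\ref{thm:CW} is a quadratic analogue of a theorem of Enomoto, Frankl, Ito, and Nomura~\cite{EFIN} on linear codes with a forbidden weight. The closest non-linear result that we know is the low-weight Chevalley--Warning theorem of Alrabiah, Chattopadhyay, Goodman, Li, and Ribeiro~\cite{ACGLR}, which bounds the weight of a solution from above but does not prescribe it.

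Even copies of $K_{s,t}$ correspond to \emph{even covers}, that is, non-empty sets of hyperedges that cover each vertex an even number of times. Feige~\cite{Feige} conjectured that an $s$-uniform hypergraph with $r$ vertices and more than $Ck(r/k)^{s/2}$ edges has an even cover of size $O(k\log(2r/k))$. This hypergraph Moore bound was proved up to logarithmic factors in~\cite{GKM,HKM}, and recently in full in~\cite{BKNPW,SH}. These results give only an upper bound on the size of the cover. We show that, at the cost of logarithmic factors, the size can be chosen.

\begin{theorem}\label{thm:Moore}
Let $s\ge2$ and $1\le k\le r$ be integers, and let each of $v_1,\dots,v_m\in\F_2^r$ be a sum of $s$ standard basis vectors, with repetitions allowed. Let $t$ be a positive integer that is divisible by $2$ if $s$ is even, and by $4$ if $s$ is odd. If
\[
m\ge C^s\,t\log^2 t\cdot\Big(\frac rk\Big)^{s/2}\cdot\Big(\frac{2r}{k}\Big)^{Csk/t},
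\]
then there is a set $T\subseteq[m]$ of size exactly $t$ with $\sum_{x\in T}v_x=0$.
\end{theorem}

The last factor is bounded by a constant once $t\ge sk\log(2r/k)$.

The proofs of Theorems~\ref{thm:CW} and~\ref{thm:Moore} follow a common plan. We first show that most sizes occur, by counting the zeros of an entire function in one case and by using the spread lemma in the other. We then combine several solutions on disjoint sets of coordinates to reach the required size.

\paragraph{Organisation of the paper.} Section~\ref{sec:random} contains the upper bounds. In Section~\ref{sec:clique} we prove Theorem~\ref{thm:CW} and deduce Theorem~\ref{thm:clique}. In Section~\ref{sec:bip} we prove Theorem~\ref{thm:Moore} and deduce Theorem~\ref{thm:bip}. Section~\ref{sec:remarks} records two further consequences and some open problems.

\paragraph{Notation.} We write $[n]=\{1,\dots,n\}$. The \emph{weight} $\wt(x)$ of $x\in\F_2^n$ is its number of non-zero coordinates, and distances in $\F_2^n$ are Hamming distances. For $U\subseteq[n]$, we identify $\F_2^U$ with the set of vectors supported in $U$. The standard basis vectors of $\F_2^r$ are $\mathbf e_1,\dots,\mathbf e_r$. Given vectors $v_1,\dots,v_m$ and a set $T\subseteq[m]$, we put $v(T)=\sum_{x\in T}v_x$, and call $T$ a \emph{zero-sum set} if $v(T)=0$. We use $\log$ for the binary logarithm and $\ln$ for the natural one.

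\section{Random colourings}\label{sec:random}

Both upper bounds follow from a routine first moment calculation.

\begin{lemma}\label{lem:random}
Let $H$ have a positive even number $q$ of edges, and suppose that $K_n$ contains $N\ge1$ copies of $H$. Then $\rodd(n,H)\le 16N^{2/q}\log(2N)$.
\end{lemma}

\begin{proof}
Colour the edges independently and uniformly with $r$ colours, and let $p(k)$ be the probability that each colour appears an even number of times on $k$ given edges. If $\varepsilon_1,\dots,\varepsilon_r$ are independent uniform signs, then $p(k)=\E\big[((\varepsilon_1+\dots+\varepsilon_r)/r)^k\big]$. Thus $p(q)\le p(k)$ for every even $k\le q$. The event in question requires the $k$ edges to split into monochromatic pairs, so $p(k)\le (k-1)!!\,r^{-k/2}<(k/r)^{k/2}$.

Take $k=\min\{q,2\lceil\log(2N)\rceil\}$ and $r=\lceil kN^{2/k}\rceil$. Then the expected number of even copies of $H$ is less than one. As $k\le4\log(2N)$ and $N^{2/k}\le\max\{N^{2/q},2\}$, the bound follows.
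\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:clique} and~\ref{thm:bip}]
For $K_t$ we have $N=\binom nt$ and $q=\binom t2$. Hence $N^{2/q}\le n^{4/(t-1)}$ and $\log(2N)\le2\min\{t,n-t+1\}\log n$.

For $K_{s,t}$ we have $N\le\binom ns\binom nt\le n^s(en/t)^t$ and $q=st$, so $N^{2/q}\le e\,n^{2/t}(n/t)^{2/s}$. Since $s\le\min\{t,n-t\}$, we also have $\log(2N)\le3\min\{t,n-t\}\log n$. In both cases Lemma~\ref{lem:random} gives the result.
\end{proof}

\section{Cliques}\label{sec:clique}

We call the set of common zeros in $\F_2^n$ of at most $m$ polynomials of degree at most two an \emph{$m$-variety}.

\subsection{The weights of a variety}

The first lemma collects three known facts. Part~(c) is the Gowers norm estimate of Viola and Wigderson~\cite{VW}, and we include the short calculation.

\begin{lemma}\label{lem:basic}
Let $V\subseteq\F_2^n$ be a non-empty $m$-variety.
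\begin{enumerate}[label=(\alph*),nosep]
\item $|V|\ge2^{n-2m}$.
\item Every vector of $\F_2^n$ is within distance $2m$ of $V$.
\item For every real $\theta$ with $|\theta|\le\pi/4$, we have $\big|\sum_{x\in V}e^{i\theta\wt(x)}\big|\le2^ne^{-n\theta^2/20}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_m$ define $V$. Over $\F_2$, the indicator function of $V$ is $\prod_j(1+f_j)$, a non-zero multilinear polynomial of degree at most $2m$ after reduction. Part~(a) is therefore the minimum distance bound for Reed--Muller codes. For~(b), translate so that the given vector is $0$, and take a monomial of least degree in the indicator polynomial. The characteristic vector of its set of variables lies in $V$.

Over the reals, the indicator function of $V$ is the average of $(-1)^f$, where $f$ ranges over the $2^m$ linear combinations of $f_1,\dots,f_m$. Put $g(x)=e^{i\theta\wt(x)}$. The Gowers $U^3$ norm bounds the absolute value of the mean, and it is unchanged by multiplication by $(-1)^f$. Hence $|\E_x(-1)^{f(x)}g(x)|\le\|g\|_{U^3}$. Since $g$ is a product of functions of single coordinates,
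\[
\|g\|_{U^3}^8=\Big(\frac78+\frac18\cos4\theta\Big)^n=\Big(1-\frac14\sin^22\theta\Big)^n\le e^{-4n\theta^2/\pi^2},
\]
where we used $|\sin2\theta|\ge4|\theta|/\pi$. As $2\pi^2<20$, this proves~(c).
\end{proof}

The next lemma is the main step. Its proof extends the weight distribution of $V$ to an entire function, which grows too slowly to have many zeros.

\begin{lemma}\label{lem:differences}
Let $m\ge1$ and $n\ge10^7m$. Let $V\subseteq\F_2^n$ be a non-empty $m$-variety in which every weight is divisible by $4$. Then, for every multiple $\delta$ of $4$ with $0\le\delta\le n/1000$, there are $z,z'\in V$ with $\wt(z')-\wt(z)=\delta$.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb C$ define
\[
N(\zeta)=\frac2\pi\int_{-\pi/4}^{\pi/4}e^{-i\theta\zeta}\sum_{x\in V}e^{i\theta\wt(x)}\,d\theta .
\]
This is an entire function. Since all weights in $V$ are divisible by $4$, for $k\in4\mathbb Z$ the value $N(k)$ is the number of points of $V$ of weight $k$. By Lemma~\ref{lem:basic}(c),
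\[
|N(\zeta)|\le2^n\max_{\theta}\exp\big(|\theta|\,|\mathrm{Im}\,\zeta|-n\theta^2/20\big)\le2^n\exp\big(5(\mathrm{Im}\,\zeta)^2/n\big).
\]
By Lemma~\ref{lem:basic}(a), some $k_0\in4\mathbb Z$ satisfies $N(k_0)\ge2^{n-2m}/(n+1)$.

Let $R=n/1000$, so that $R\ge10^4m$. By Jensen's formula, the number of zeros of $N$ in the disc $|\zeta-k_0|\le R$ is at most
\[
\ln\frac{\max_{|\zeta-k_0|=eR}|N(\zeta)|}{N(k_0)}\le\frac{5e^2R^2}{n}+2m+\ln(n+1)\le\frac{R}{25}.
\]
The interval $[k_0-R,k_0]$ contains at least $R/4$ multiples $k$ of $4$. For each of them, both $k$ and $k+\delta$ lie in the disc. At most $2R/25$ of them therefore have $N(k)=0$ or $N(k+\delta)=0$, and any other one gives the required pair.
\end{proof}

\subsection{Solutions of prescribed weight}

We now construct pairs of solutions whose weights differ by $4,8,16,\dots$. We choose each pair orthogonal to the earlier ones, as in the classical method for diagonalising systems of forms, so that the pairs can be used independently.

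\begin{proof}[Proof of Theorem~\ref{thm:CW}]
Add to the system the two equations
\[
\sum_ax_a=t\qquad\text{and}\qquad\sum_{a<b}x_ax_b=\binom t2
\]
over $\F_2$. Together they state that $\wt(x)\equiv t\pmod4$. Let $f\colon\F_2^n\to\F_2^{m'}$, where $m'=m+2$, be the polynomial map describing the enlarged system. Its zero set $V$ is non-empty by assumption.

Let $j$ be the least positive integer with $2^j>m'(2j+1)$, so that $j=O(\log(2m))$ and $2^{j-1}\le m'(2j-1)$. Set
\[
n_0=10^7m'(2j+1)\qquad\text{and}\qquad d=2m'(2j+1).
\]
If $C$ is large enough, then $\min\{t,n-t\}\ge jn_0+d$.

By Lemma~\ref{lem:basic}(b), there is $x_0\in V$ of weight at most $2m'$. Choose disjoint sets $U_1,\dots,U_j\subseteq[n]$ of size $n_0$ outside the support of $x_0$, and let $U$ be their union. Put $g(y)=f(x_0+y)$. Since $g(0)=0$ and $g$ has degree at most two, the map
\[
\beta(y,z)=g(y+z)+g(y)+g(z)
\]
is symmetric and bilinear. In particular, if some zeros of $g$ are pairwise orthogonal with respect to $\beta$, then their sum is also a zero of $g$.

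We choose $z_i,z_i'\in\F_2^{U_i}$ for $i=1,\dots,j$ in turn. Consider
\[
V_i=\big\{z\in\F_2^{U_i}\colon g(z)=0\text{ and }\beta(z,z_h)=\beta(z,z_h')=0\text{ for all }h<i\big\}.
\]
This is an $m'(2j+1)$-variety containing $0$. If $z\in V_i$, then $x_0$ and $x_0+z$ both lie in $V$, and $z$ is supported away from $x_0$, so $\wt(z)$ is divisible by $4$. Also $2^{i+1}\le4m'(2j-1)\le n_0/1000$. Lemma~\ref{lem:differences} therefore gives $z_i,z_i'\in V_i$ with $\wt(z_i')-\wt(z_i)=2^{i+1}$.

It remains to fill in the other coordinates. The set
\[
V^*=\big\{y\in\F_2^{[n]\setminus U}\colon g(y)=0\text{ and }\beta(y,z_i)=\beta(y,z_i')=0\text{ for all }i\in[j]\big\}
\]
is again an $m'(2j+1)$-variety containing $0$. Let $b=\sum_i\wt(z_i)\le|U|$. Then $0\le t-b-d\le n-|U|$, so there is $u\in\F_2^{[n]\setminus U}$ of weight $t-b-d$. By Lemma~\ref{lem:basic}(b), some $y\in V^*$ is within distance $d$ of $x_0+u$. For this $y$,
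\begin{equation}\label{eq:deficit}
0\le t-b-\wt(x_0+y)\le2d\le4(2^j-1).
\end{equation}

For every choice of $w_i\in\{z_i,z_i'\}$, the point $x_0+y+w_1+\dots+w_j$ lies in $V$. As the choices vary, its weight takes each of the values
\[
\wt(x_0+y)+b+4a,\qquad 0\le a\le2^j-1.
\]
These values are congruent to $t$ modulo $4$, so by~\eqref{eq:deficit} one of them equals $t$.
\end{proof}

\subsection{Even cliques}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:clique}]
Let $G_1,\dots,G_r$ be the colour classes of a colouring of $K_n$ with no even $K_t$, where $r=\rodd(n,K_t)\ge1$. Put $f_i(x)=\sum_{ab\in G_i}x_ax_b$. A vector is a common zero of $f_1,\dots,f_r$ exactly when its support spans an even clique, so no common zero has weight $t$.

Every vector of weight $0$ or $1$ is a common zero, and $t\equiv0,1\pmod4$ because $\binom t2$ is even. Theorem~\ref{thm:CW} thus forces $\min\{t,n-t\}<Cr\log^2(2r)$. Since $r\le\binom n2$, it follows that $r\ge c\min\{t,n-t+1\}/\log^2n$.
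\end{proof}

\section{Complete bipartite graphs}\label{sec:bip}

In Sections~\ref{sec:exact}--\ref{sec:kikuchi} the vectors $v_1,\dots,v_m\in\F_2^r$ are as in Theorem~\ref{thm:Moore}. We put $w=1$ if $s$ is even and $w=2$ if $s$ is odd. We say that a non-empty set $\Omega\subseteq\F_2^r$ is \emph{$D$-extendable} if, for every $y\in\Omega$ and every $Y\subseteq[m]$ with $|Y|\le D$, there is a $w$-element set $E\subseteq[m]\setminus Y$ with $y+v(E)\in\Omega$.

\subsection{Even covers of prescribed size}\label{sec:exact}

The proof of Theorem~\ref{thm:Moore} uses two lemmas. The first supplies a small extendable set.

\begin{lemma}\label{lem:kikuchi}
Let $1\le k\le r$ and $p=k/r$, and suppose that $mp^{s/2}\ge4k$. Then there is a $(2^{-7s}mp^{s/2})$-extendable set $\Omega$ with $|\Omega|\le(2r/k)^{3sk}$.
\end{lemma}

The second turns such a set into zero-sum sets of many different sizes.

\begin{lemma}\label{lem:most}
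There is an absolute constant $K\ge1$ with the following property. Let $\ell$ and $b$ be positive integers, let $\kappa=K\log(2w\ell)$, and let $\Omega$ be a $(wb\ell)$-extendable set with $b\ge2\kappa^w|\Omega|^{200/\ell}$. Then all but at most $\ell/100$ of the intervals of $w$ consecutive integers in $[w\ell]$ contain an integer $j$ for which there is a zero-sum set of size $2j$.
\end{lemma}

We prove the lemmas in the next two subsections, after showing how they combine.

\begin{proof}[Proof of Theorem~\ref{thm:Moore}]
Take $C\ge2400$ large in terms of $K$. Write $p=k/r$ and $\Xi=(2r/k)^{Csk/t}$. Note that $(2r/k)^k\ge2^{k-1}\cdot2r/k\ge r$. So if $t\le C$, then $m\ge tr^s$ and some $t$ of the vectors are equal. They form a zero-sum set, as $t$ is even. We may thus assume that $t>C$.

Choose six disjoint groups of $m_0=\lfloor m/6\rfloor$ indices. Then
\[
m_0p^{s/2}\ge\tfrac17\,C^s\,\Xi\,t\log^2t,
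\]
which is at least $4k$ because $\Xi\ge2^{Csk/t}\ge Csk/t$. Put $\ell=t/(2w)$, $\kappa=K\log t$ and $b=\lceil2\kappa^2\Xi\rceil$. For large $C$ we have $wb\ell=bt/2\le2^{-7s}m_0p^{s/2}$. By Lemma~\ref{lem:kikuchi}, each group has a $(wb\ell)$-extendable set $\Omega$ with $|\Omega|^{200/\ell}\le(2r/k)^{2400sk/t}\le\Xi$.

Let $R_i$ be the set of integers $j$ such that the $i$th group contains a zero-sum set of size $2j$. By Lemma~\ref{lem:most}, each $R_i$ misses at most $\ell/100$ of the intervals of $w$ consecutive integers in $[w\ell]$. A disjoint union of zero-sum sets is a zero-sum set. It is therefore enough to write $w\ell$ as a sum of elements taken from different sets $R_i$.

If $w=1$, then some $j\in[\ell-1]$ has $j\in R_1$ and $\ell-j\in R_2$, and we are done.

Suppose that $w=2$. We choose $a_0\in[\ell-3]$ so that, writing $a_1=\ell-a_0$,
\begin{itemize}[nosep]
\item each of $R_1,R_2,R_3$ meets $\{a_0,a_0+1\}$, and
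\item each of $R_4,R_5,R_6$ meets all three of $\{a_1-2,a_1-1\}$, $\{a_1-1,a_1\}$ and $\{a_1,a_1+1\}$.
\end{itemize}
This is possible, since at most $12\ell/100$ values of $a_0$ fail. Two of $R_1,R_2,R_3$ then share an element $a\in\{a_0,a_0+1\}$. Let $a'=\ell-a$, so that $a'\in\{a_1-1,a_1\}$. Each of $R_4,R_5,R_6$ contains either $a'$ or both of $a'-1$ and $a'+1$. Two of these three sets are of the same kind, and so they contain elements with sum $2a'$. The four elements found add up to $2a+2a'=2\ell$, as required.
\end{proof}

\subsection{Even covers of most sizes}

We use the spread lemma of Alweiss, Lovett, Wu, and Zhang~\cite{ALWZ}, in the sharp form due to Frankston, Kahn, Narayanan, and Park~\cite{FKNP}. Their theorem shows that a uniformly random subset of the ground set contains a member of a sufficiently spread family with probability greater than $1/2$. Applying this to a random set and its complement gives the following standard consequence.

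\begin{theorem}[\cite{ALWZ,FKNP}]\label{thm:spread}
There is an absolute constant $K\ge1$ with the following property. Let $\cS$ be a non-empty family of $j$-element sets, where $j\ge1$, and let $\kappa\ge K\log(2j)$. If every set $T$ is contained in at most $\kappa^{-|T|}|\cS|$ members of $\cS$, then $\cS$ has two disjoint members.
\end{theorem}

The usual application passes to one spread link of a large family. Here we build a family that grows at a nearly constant rate, and deduce that it has spread links of most sizes.

\begin{proof}[Proof of Lemma~\ref{lem:most}]
Fix $y_0\in\Omega$. We construct a rooted tree of depth $\ell$ in which every non-leaf node has $b$ children. Every node other than the root is labelled with a $w$-element subset of $[m]$, subject to two conditions.
\begin{enumerate}[label=(\roman*),nosep]
\item Along any path from the root, the labels of all children of all nodes on the path are pairwise disjoint.
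\item If $F$ is the union of the labels on a path from the root, then $y_0+v(F)\in\Omega$.
\end{enumerate}
The labels can be chosen greedily, since each must avoid at most $wb\ell$ indices. Associate with each leaf the union of the labels on its path, which has size $w\ell$. By~(i), different leaves give different sets. By~(ii), there is a family $\cF$ of at least $b^\ell/|\Omega|$ of these sets on which $v(F)$ is constant.

For $0\le j\le w\ell$, let $\phi(j)$ be the largest number of members of $\cF$ that contain a common set of size $w\ell-j$. Thus $\phi(w\ell)=|\cF|$. We claim that
\begin{equation}\label{eq:growth}
\phi(j)=1\ \text{ for }j<w,\qquad\text{and}\qquad\phi(j)\le b\,\phi(j-w)\ \text{ for }j\ge w.
\end{equation}
Indeed, let $\cG\subseteq\cF$ consist of at least two sets, all containing a set $Y$ of size $w\ell-j$. The last common ancestor of the corresponding leaves has at least two children that lead to members of $\cG$. By~(i), the label of each such child is disjoint from the members below any other child, and hence from $Y$. So $j\ge w$, and $\cG$ splits into at most $b$ subfamilies, each with a common set of size $w\ell-j+w$. This proves~\eqref{eq:growth}.

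Put $g(j)=\log\phi(j)-j\log\kappa$, and call $j\in[w\ell]$ a \emph{record} if $g(j)\ge g(i)$ for all $0\le i<j$. Let $j$ be a record, let $Y$ attain the maximum in the definition of $\phi(j)$, and consider
\[
\cS=\{F\setminus Y\colon Y\subseteq F\in\cF\}.
\]
A set $T$ with $|T|\le j$ lies in at most $\phi(j-|T|)\le\kappa^{-|T|}\phi(j)=\kappa^{-|T|}|\cS|$ members of $\cS$. By Theorem~\ref{thm:spread}, two members of $\cS$ are disjoint. They have the same sum, so their union is a zero-sum set of size $2j$.

It remains to show that most intervals contain a record. Let $G(j)=\max_{0\le i\le j}g(i)$ and $\Delta=\log(b/\kappa^w)$, so that $\Delta>200\log|\Omega|/\ell$. By~\eqref{eq:growth}, we have $G(j)=0$ for $j<w$ and
\[
G(j)-G(j-w)\le\Delta\qquad\text{for }w\le j\le w\ell.
\]
The left-hand side is zero unless the interval $\{j-w+1,\dots,j\}$ contains a record. On the other hand,
\[
G(w\ell)\ge\log|\cF|-w\ell\log\kappa\ge\ell\Delta-\log|\Omega|.
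\]
Summing over $j=w,2w,\dots,w\ell$, we see that at most $\log|\Omega|/\Delta\le\ell/200$ of these $\ell$ intervals contain no record. If $w=2$, we must also consider the $\ell-1$ intervals ending at $j=3,5,\dots,2\ell-1$. Since
\[
G(2\ell-1)\ge G(2\ell-2)\ge(\ell-1)\Delta-\log|\Omega|,
\]
the same bound holds for them.
\end{proof}

\subsection{A small extendable set}\label{sec:kikuchi}

The graph used below is a version of the Kikuchi graph from~\cite{GKM,HKM}, and the clustering step for odd $s$ follows those papers. The idea of pairing hyperedges that share a vertex already appears in the work of Naor and Verstra\"ete~\cite{NV}. We give the details because we need the dependence on $s$ to be explicit.

\begin{proof}[Proof of Lemma~\ref{lem:kikuchi}]
For each $x\in[m]$ fix a representation $v_x=\mathbf e_{a_1(x)}+\dots+\mathbf e_{a_s(x)}$. For a word or array $P$ with entries in $[r]$, let $\sigma(P)\in\F_2^r$ be the sum of the basis vectors indexed by its entries. A \emph{move} of height $h$ consists of a $w$-element set $E\subseteq[m]$ and two words $P,P'\in[r]^h$ with $\sigma(P)+\sigma(P')=v(E)$. We first find a family of moves, all of the same height $h\le s$, whose size is at least
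\begin{equation}\label{eq:moves}
2^{-s-2}\,mp^{s/2-h}.
\end{equation}

If $s$ is even, take $h=s/2$. For each $x\in[m]$ we use the move with $E=\{x\}$ whose words are the two halves of $(a_1(x),\dots,a_s(x))$.

If $s$ is odd, put $\tau_j=\lceil p^{j-s/2}\rceil+1$ for $j\in[s]$. For $j=s,s-1,\dots,1$ in turn, do the following for as long as possible. Find a $j$-element set $J\subseteq[s]$ and $\tau_j$ remaining indices on which $a_i$ is constant for every $i\in J$. Remove these indices, and call them a \emph{cluster of type $J$}. At the end at most $r(\tau_1-1)\le2kp^{-s/2}\le m/2$ indices remain. So for some $J$, of size $j$ say, the clusters of type $J$ cover at least $m/2^{s+1}$ indices.

Let $h=s-j$, and split $[s]\setminus J$ into sets $I$ and $I'$, each of size at least $(h-1)/2$. For $x,x'\in[m]$, let $P(x,x')$ be the word indexed by $I\cup I'$ whose $i$th letter is $a_i(x)$ for $i\in I$ and $a_i(x')$ for $i\in I'$. Each pair $E=\{x,x'\}$ inside a cluster of type $J$ gives a move, with words $P(x,x')$ and $P(x',x)$. There are at least $2^{-s-2}m(\tau_j-1)$ such moves, which gives~\eqref{eq:moves}. Because larger types were removed first, the following holds for every cluster $Z$ of type $J$, every $T\subseteq I\cup I'$ and every word $P$:
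\begin{equation}\label{eq:cluster}
\big|\{x\in Z\colon a_i(x)=P_i\text{ for all }i\in T\}\big|\le\tau_{j+|T|}\le3\max\{1,p^{j+|T|-s/2}\}.
\end{equation}

In both cases we now define a multigraph $\Gamma$, possibly with loops, on the set $\cK$ of $h\times k$ arrays with entries in $[r]$. An edge is specified by a move $(E,P,P')$, one position in each row, and the entries in all other positions. Its ends are the two arrays obtained by writing $P$ or $P'$ in the chosen positions, and we say that it \emph{uses} the indices in $E$. The ends $A$ and $A'$ satisfy $\sigma(A)+\sigma(A')=v(E)$. Each move gives $k^hr^{h(k-1)}=p^h|\cK|$ edges, so by~\eqref{eq:moves} the graph $\Gamma$ has at least $2^{-s-2}mp^{s/2}|\cK|$ edges.

Let $\lambda(A,x)$ be the number of edges at $A$ that use $x$. Fix a move $(E,P,P')$ and an index $x\in E$. Choose an edge of this move uniformly at random, and let $A$ be the end in which $P$ was written. We claim that
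\begin{equation}\label{eq:lambda}
\E\,\lambda(A,x)\le6\cdot2^s.
\end{equation}
For any word $Q$, the expected number of ways to read $Q$ in $A$, taking one position from each row, is at most $\prod_i(\mathbf 1[P_i=Q_i]+p)$. If $s$ is even, only one move uses $x$, and so $\E\,\lambda(A,x)\le2\cdot2^h$.

If $s$ is odd, let $Z$ be the cluster containing $x$. The words of the moves that use $x$ are $P(x,x'')$ and $P(x'',x)$ with $x''\in Z$. Those of the first kind contribute at most
\[
2^{|I|}\sum_{x''\in Z}\prod_{i\in I'}\big(\mathbf 1[P_i=a_i(x'')]+p\big)
\le2^{|I|}\sum_{T\subseteq I'}p^{|I'|-|T|}\cdot3\max\{1,p^{j+|T|-s/2}\}\le3\cdot2^h.
\]
Here we expanded the product and applied~\eqref{eq:cluster}, and then used $|I'|+j-s/2\ge(j-1)/2\ge0$. The words of the second kind are handled in the same way, with $I$ and $I'$ exchanged. This proves~\eqref{eq:lambda}, and the same bound holds for the other end of the edge.

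Let $\Lambda=48\cdot2^s$. Delete every edge that has an end $A$ and uses an index $x$ with $\lambda(A,x)>\Lambda$. By~\eqref{eq:lambda} and Markov's inequality, at least half of the edges survive. Put $D=2^{-7s}mp^{s/2}$. The number of surviving edges is at least $2^{-s-3}mp^{s/2}|\cK|>D\Lambda|\cK|$. By repeatedly deleting vertices that lie in at most $D\Lambda$ edges, we obtain a non-empty subgraph $\Gamma'$ in which every vertex lies in more than $D\Lambda$ edges.

Each index is used by at most $\Lambda$ edges at any vertex of $\Gamma'$. So, for any set $Y$ of at most $D$ indices, every vertex of $\Gamma'$ lies in an edge that uses no index of $Y$. Hence $\Omega=\{\sigma(A)\colon A\in V(\Gamma')\}$ is $D$-extendable. Finally, $\sigma(A)$ depends only on the multiset of entries in each row of $A$, and so
\[
|\Omega|\le\binom{r+k-1}{k}^h\le(2er/k)^{sk}\le(2r/k)^{3sk}.\qedhere
\]
\end{proof}

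\subsection{Even complete bipartite graphs}

Besides Theorem~\ref{thm:Moore} we need two known results. Part~(a) below comes from the work of Enomoto, Frankl, Ito, and Nomura~\cite{EFIN}, and is stated in this form by Sidorenko~\cite{Sid}. Part~(b) is contained in~\cite[Corollary~1.4]{BDLP}.

\begin{theorem}\label{thm:known}\hfill
\begin{enumerate}[label=(\alph*),nosep]
\item If $t$ is even and $r<t$, then every sequence of $t+r$ vectors in $\F_2^r$ has $t$ terms that sum to zero.
\item If $s\le t$ and $st$ is even, then $\rodd(s+t,K_{s,t})\ge s+1$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:bip}]
Let $\chi\colon E(K_n)\to[r]$ be a colouring with no even $K_{s,t}$. Given a set $S$ of $s$ vertices, put
\[
v_x=\sum_{u\in S}\mathbf e_{\chi(ux)}\qquad\text{for }x\notin S.
\]
The complete bipartite graph between $S$ and a set $T$ disjoint from $S$ is even exactly when $v(T)=0$. So for no choice of $S$ is there a zero-sum set of size $t$.

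We adjust the parity of $t$ with the help of two observations.
\begin{enumerate}[label=(\roman*),nosep]
\item If $s$ is even and $n-1-r\ge s$, then $S$ can be chosen so that $v_x=0$ for some $x$. Indeed, all but at most $r$ of the edges at any vertex $x$ can be split into monochromatic pairs.
\item If $n-1-r\ge sr$, then $S$ can be chosen so that $v_x=v_{x'}$ for some $x\ne x'$. Indeed, by convexity each vertex is the centre of at least $(n-1)(n-1-r)/(2r)$ monochromatic two-edge paths. Hence some pair $\{x,x'\}$ is joined by at least $(n-1-r)/r$ such paths.
\end{enumerate}

We first prove that
\begin{equation}\label{eq:linear}
r\ge\tfrac12\min\{t,n-t\}.
\end{equation}
Suppose that $r\le t-2$ and $r\le n-s-t$. If $t$ is even, then Theorem~\ref{thm:known}(a) gives a zero-sum set of size $t$ for any $S$. If $t$ is odd, then $s$ is even, and we choose $S$ and $x$ as in~(i). Theorem~\ref{thm:known}(a) gives a zero-sum set of size $t-1$ among the other $n-s-1$ vertices, and we add $x$ to it. Both cases are impossible, so $r\ge t-1$ or $r>n-s-t$. Applying Theorem~\ref{thm:known}(b) to any $s+t$ of the vertices, we also have $r>s$. Together these give~\eqref{eq:linear}.

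If $t>n/4$ or $s\ge\log n$, then $(n/t)^{2/s}\le4$ and~\eqref{eq:linear} proves the theorem. So assume that $t\le n/4$ and $s<\log n$. Let $C$ be the constant in Theorem~\ref{thm:Moore}, let $C_1\ge4C$ be sufficiently large, and suppose for a contradiction that
\begin{equation}\label{eq:few}
r\le\frac{t\,(n/t)^{2/s}}{C_1\,n^{C_1/t}\log^3n}.
\end{equation}
The numerator is at most $n$. Thus $n$ is large, and the inequalities required in~(i) and~(ii) hold.

If $t$ is odd, apply~(i) and set the vertex $x$ aside. If $s$ is odd and $t\equiv2\pmod4$, apply~(ii) and set $x$ and $x'$ aside. Otherwise choose $S$ arbitrarily. In each case, it now suffices to find a zero-sum set of size $t'$ among the $m\ge n/2$ remaining vertices, where $t/2\le t'\le t$ and $t'$ satisfies the divisibility condition of Theorem~\ref{thm:Moore}.

Let $k=\lceil t/\log n\rceil$, and note that $k\le r$ by~\eqref{eq:linear}. From~\eqref{eq:few} and $s\ge2$ we obtain
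\[
\Big(\frac rk\Big)^{s/2}\le\frac nt\cdot\frac{1}{C_1^{s/2}\,n^{C_1/t}\log^2n}\qquad\text{and}\qquad\frac{2r}{k}\le n^{2/s}.
\]
The second inequality gives $(2r/k)^{Csk/t'}\le n^{4Ck/t}\le2^{4C}n^{4C/t}$. Therefore
\[
C^s\,t'\log^2t'\cdot\Big(\frac rk\Big)^{s/2}\Big(\frac{2r}k\Big)^{Csk/t'}\le2^{4C}\Big(\frac{C^2}{C_1}\Big)^{s/2}n\le\frac n2\le m.
\]
Theorem~\ref{thm:Moore} now provides the required zero-sum set, which is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:CW} applies to arbitrary quadratic forms, not only to those that come from a partition of the edges. This has two further consequences when $\binom t2$ is even.

The first concerns zero-sum Ramsey numbers. If $t\ge Cm\log^2(2m)$ and $n\ge t+Cm\log^2(2m)$, then every labelling of the edges of $K_n$ by elements of $\F_2^m$ has a copy of $K_t$ whose labels sum to zero.

The second concerns linear graph codes in the sense of~\cite{Alon}. A vector space of graphs on $[n]$ that contains no copy of $K_t$ has codimension at least $c\min\{t,n-t+1\}/\log^2n$. A random subspace shows that codimension $\lceil\log\binom nt\rceil+1$ is attainable, so this is sharp up to a factor of $O(\log^3n)$.

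We do not know whether the logarithms in Theorem~\ref{thm:CW} are needed. Each of the $O(\log m)$ pairs in our proof imposes $O(m)$ linear conditions on the later ones, and this accounts for the whole loss. There is no loss for cliques when $t$ is a power of two and $n=2t-1$. In that case, divisibility of the weight by $t$ is expressed by equations of total degree $t-1$, and the Chevalley--Warning theorem gives $\rodd(2t-1,K_t)\ge t/2$ directly.

\begin{problem}
Does Theorem~\ref{thm:CW} hold under the weaker assumption $\min\{t,n-t\}\ge Cm$?
\end{problem}

A positive answer would give $\rodd(n,K_t)=\Theta(n)$ whenever $t/n$ is bounded away from $0$ and $1$. For smaller cliques, the upper bound of Lemma~\ref{lem:random} has an additional logarithmic factor, which arguments of Chevalley--Warning type do not seem to detect.

\begin{problem}
Is $\rodd(n,K_t)=\Theta(t\log(n/t))$ for all $\log n\le t\le n/2$ with $\binom t2$ even?
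\end{problem}

Finally, Theorems~\ref{thm:clique} and~\ref{thm:bip} say that Lemma~\ref{lem:random} is essentially tight for two families of large graphs, whereas it is far from tight for Hamilton cycles~\cite{BDLP2}. It would be interesting to understand what separates these cases.

\begin{problem}
For which growing graphs $H$ is the bound of Lemma~\ref{lem:random} tight up to a factor of $n^{o(1)}$? In particular, does this hold for almost every graph with $\lfloor n/2\rfloor$ vertices and an even number of edges?
\end{problem}

\end{document}
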